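\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\nxt}{\mathrm{next}}

\title{A Surjective Cellular Automaton\\ with Small Periodic Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a surjective one-dimensional cellular automaton under which almost every configuration of spatial period $n$ is eventually confined to a fixed proper subalphabet, as $n$ tends to infinity through all integers. The size of the subalphabet can be an arbitrarily small power of the size of the alphabet, although the jointly periodic points are dense. Thus, once a vanishing fraction of the initial configurations is discarded, the growth conjecture of Boyle and Lee holds and their proposed square root lower bound fails. The original versions, in which nothing is discarded, are not settled.
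\end{abstract}

\section{Introduction}

A one-dimensional cellular automaton is a continuous shift-commuting map $F : A^\Z \to A^\Z$, where $A$ is a finite alphabet. The surjective ones are exactly those that preserve the uniform Bernoulli measure \cite{He69}, so they keep a uniformly random configuration uniformly random forever. In practice an automaton is run on a ring of $n$ sites, that is, on the configurations of spatial period $n$. There even a surjective automaton can lose information. Every orbit ends in a cycle, and the points on these cycles are called \emph{jointly periodic}.

We ask how much can be lost. Pick a random point of period $n$ and wait until its orbit has reached a cycle. Must the result still resemble a random configuration, at least for infinitely many $n$? Some freedom in the choice of $n$ is needed, since the binary rule $x_i \mapsto x_i + x_{i+1}$ sends everything to zero when $n$ is a power of two, while it loses only one bit when $n$ is odd (compare \cite{MaOdWo84}). We show that the answer is \emph{no}: a surjective automaton can make most of its symbols disappear from almost every point of period $n$, for all large $n$ at once.

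It is a long-standing conjecture that the jointly periodic points of a surjective automaton are dense. This is known for closing automata \cite{BoKi99} and for automata with an equicontinuity point \cite{BlTi00}. Boyle and Lee \cite{BoLe07} studied the quantitative side. Let $\Per_n(F)$ be the set of jointly periodic points of (not necessarily least) spatial period $n$, and let
\[ \nu(F) = \limsup_{n \to \infty} |\Per_n(F)|^{1/n}. \]
They conjectured that $\nu(F) < |A|$ for some surjective $F$ \cite[Conjecture~1.4]{BoLe07}, and asked whether $\nu(F) \geq \sqrt{|A|}$ for all surjective $F$ \cite[Question~1.2]{BoLe07}. The square root comes from a comparison with random maps of a finite set, together with the expectation that extra structure should only create more periodic points.

The number $\nu(F)$ counts all cycles, including those that a random initial point is very unlikely to reach. We introduce a version that ignores such cycles. Write $\Z_n = \Z/n\Z$, and identify the points of period $n$ with $A^{\Z_n}$. Call a sequence of sets $S_n \subset A^{\Z_n}$ \emph{attracting} if the fraction of points of $A^{\Z_n}$ whose orbit eventually stays in $S_n$ tends to $1$. Define
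\[ \nu_*(F) = \inf \Big\{ \limsup_{n \to \infty} |S_n|^{1/n} \;\Big|\; (S_n) \text{ is attracting} \Big\}. \]
Clearly $\nu_*(F) \leq \nu(F)$. For reversible automata and for linear ones the two numbers agree, since the basin of each cycle has size proportional to its length. For surjective automata of these kinds, the common value is $|A|$ \cite[Section~3]{BoLe07}. The comparison with random maps predicts $\sqrt{|A|}$ for both numbers. Our main result is the following.

\begin{theorem}
\label{thm:Main}
For every $\epsilon > 0$ there exist alphabets $C \subsetneq A$ with $|C| \leq |A|^\epsilon$ and a biclosing, hence surjective, cellular automaton $F : A^\Z \to A^\Z$ with the following property. For all $x \in A^{\Z_n}$ except a fraction $O(n^{-1/20})$, we have $F^t(x) \in C^{\Z_n}$ for all large enough $t$.
\end{theorem}

The sets $C^{\Z_n}$ are attracting, so we can answer both problems of Boyle and Lee for $\nu_*$.

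\begin{corollary}
For every $\epsilon > 0$ there exists a surjective cellular automaton $F$, on an alphabet $A$ with at least two symbols, such that $\nu_*(F) \leq |A|^\epsilon$.
\end{corollary}

The theorem also rules out a natural approach to the density conjecture, which is to look for a given word in the cycle reached from a random periodic point. This fails even when the conclusion of the conjecture is true.

\begin{corollary}
\label{cor:Chaos}
There exists a topologically mixing cellular automaton with dense jointly periodic points, and a symbol $a$, such that the probability that $a$ occurs in the cycle reached from a uniformly random point of period $n$ tends to $0$.
\end{corollary}

In terms of measures, the limits of large size and large time can be very far from commuting, along every sequence of sizes. Let $m_{n,t}$ be the distribution of $F^t(x)$ on $A^\Z$, where $x$ is a uniformly random point of period $n$, and let $m_n$ be the Ces\`aro limit of $m_{n,t}$ as $t \to \infty$.

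\begin{corollary}
\label{cor:Limits}
For the automaton of Theorem~\ref{thm:Main} and each fixed $t$, the measures $m_{n,t}$ converge weakly to the uniform measure as $n \to \infty$. Every limit point of $(m_n)$ is supported on $C^\Z$, and so has spatial entropy at most $\epsilon \log |A|$.
\end{corollary}

We fall short of the conjecture $\nu(F) < |A|$ itself. It would follow if the exceptional fraction in Theorem~\ref{thm:Main} were exponentially small, and our bound is only polynomial. We return to this in Section~\ref{sec:Questions}.

Several ingredients of the proof come from earlier work. Adding symbols along paths drawn by a control layer is an idea of Kari \cite{Ka94}. Bary-Soroker, Garzoni and Sodin \cite{BaGaSo25} studied the factorization of characteristic polynomials of random tridiagonal matrices through the mixing of transfer matrices in finite groups. We use the same principle over $\F_2[\lambda]$, together with sieving by property~(T), for which see Rivin \cite{Ri08} and Kowalski \cite{Ko08}. The lifting argument in Lemma~\ref{lem:Large} is of the kind used by Bourgain and Gamburd \cite{BoGa09}.

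\section{Preliminaries}

\subsection{Cellular automata}

The \emph{shift} on $A^\Z$ is given by $(\sigma x)_i = x_{i+1}$. A cellular automaton (CA) is \emph{biclosing} if two configurations that agree on a left or right half-line and have the same image are always equal. Biclosing automata are surjective, and their jointly periodic points are dense \cite{BoKi99}. The property is preserved by direct products and by composition with shifts.

To run a CA \emph{at density $d$} means to group the cells $di, \ldots, di+d-1$ into a single site $i$. This gives a CA over $A^d$, which is biclosing if the original one is. A ring of $n$ sites then has $dn$ cells. An \emph{arc} is a set of consecutive elements of a ring. All random choices are uniform and independent unless otherwise stated.

\subsection{Polynomials and matrix groups}

All linear algebra on configurations is over $\F_2$. There are at most $2^k/k$ irreducible polynomials of degree $k$ in $\F_2[\lambda]$. The \emph{order} $\ord(f)$ of an irreducible $f \neq \lambda$ is the multiplicative order of its roots. It divides $2^{\deg f} - 1$, and $f$ divides $\lambda^e + 1$ exactly when $\ord(f)$ divides $e$. Counting roots of unity shows that at most $E^2$ irreducible polynomials have order at most $E$.

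Let $\Gamma = \SL_4(\F_2[\lambda])$. By the Euclidean algorithm, $\Gamma$ is generated by the elementary matrices $e_{ij}(p)$ with $i \neq j$ and $p \in \F_2[\lambda]$. It is a lattice in $\SL_4(\F_2(\!(\lambda^{-1})\!))$, and therefore has Kazhdan's property~(T). We use this in the following form.

\begin{theorem}[see {\cite[Sections 1.3, 1.4 and 1.7]{BeHaVa08}}]
\label{thm:T}
For every finite generating set $\Sigma$ of $\Gamma$ there exists $\kappa > 0$ such that, in every unitary representation of $\Gamma$ without nonzero invariant vectors, every unit vector $v$ satisfies $\|gv - v\| \geq \kappa$ for some $g \in \Sigma$.
\end{theorem}

\subsection{The plan of the construction}

The automaton has two layers. The \emph{memory} consists of parallel lanes, along which we run the rule $x_i \mapsto x_i + x_{i+1}$. Some lanes have one cell per site and others have two. By crossing lanes at a bounded number of well-chosen sites, we can form a closed path whose length is a power of two, whatever $n$ is. The contents of this path are erased in linear time. Seven such steps erase the whole memory, and since the rule is linear, an erased memory stays erased.

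The crossings are operated by an autonomous \emph{control} layer. The control cannot know $n$, and most of the time it makes useless crossings all over the ring. This does no harm, because it only has to behave correctly once. It consists of many linear automata with random coefficients, called \emph{registers}, and each crossing is made only where a certain group of registers are all nonzero. A long arc of zeros in a register persists for a long time. If such arcs in different registers happen to cover the ring except for one site, then the crossing is confined to that site. The main technical work is to show that, after an exponentially long wait, this coincidence almost always occurs.

\section{The memory}

Let $\mathcal{L} = \{1, \ldots, 9\} \times \{1,2\}$ be the set of \emph{lanes}. The lane $(p,w)$ has \emph{width} $w$, and the lanes $(p,1)$ and $(p,2)$ form the \emph{pair} $p$. A \emph{memory cell} is a triple $(i, \ell, j)$, where $i$ is a site of $\Z$ or $\Z_n$, $\ell$ is a lane, and $j$ is between $1$ and the width of $\ell$. There are $27$ memory cells at each site. The cell with the largest $j$ is the \emph{last cell} of lane $\ell$ at site $i$. A memory configuration $y$ assigns to each memory cell an element of a fixed finite nonzero $\F_2$-vector space $Y$.

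\begin{definition}
A \emph{wiring} $\pi$ assigns a permutation $\pi_i$ of $\mathcal{L}$ to each site $i$. It defines a permutation of the memory cells by
\[ \nxt_\pi(i,\ell,j) = \begin{cases} (i+1, \pi_i(\ell), 1) & \text{if $(i,\ell,j)$ is a last cell,} \\ (i, \ell, j+1) & \text{otherwise,} \end{cases} \]
and a linear map on memory configurations by
\[ (D_\pi y)(c) = y(c) + y(\nxt_\pi(c)). \]
\end{definition}

\begin{lemma}
\label{lem:MemoryClosing}
Let $\pi$ be a wiring on $\Z$. If $D_\pi y = 0$ and $y$ vanishes on a half-line, then $y = 0$.
\end{lemma}

\begin{proof}
The configuration $y$ is constant on each orbit of $\nxt_\pi$, and each orbit visits every site.
\end{proof}

In the rest of this section we work on $\Z_n$ with $n \geq 2$. The orbits of $\nxt_\pi$ are then finite, and we call them \emph{loops}. The map $D_\pi$ acts on each loop separately, as $1 + S$ with $S$ a cyclic shift. On a loop of length $2^k$ we have $(1+S)^{2^k} = 1 + S^{2^k} = 0$. Hence $D_\pi^{27n}$ erases every loop whose length is a power of two.

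In the \emph{trivial wiring} every $\pi_i$ is the identity, and the loops are the lanes. A \emph{switch} at site $i$ replaces $\pi_i$ by $\pi_i \circ \theta$, where $\theta$ is a transposition of $\mathcal{L}$. This precomposes $\nxt_\pi$ with a transposition of two last cells at site $i$. If these cells lie on different loops, the two loops are merged and the others are unchanged. Every loop contains a last cell at site $0$, so any two loops can be merged by one switch.

\begin{lemma}
\label{lem:Loop}
Let $P$ and $P'$ be disjoint sets of pairs with $2|P'| \geq 3|P| + 2$. There is a wiring, obtained from the trivial one by at most $27$ switches, such that
\begin{itemize}
\item some loop contains all cells of the pairs in $P$, and its length is a power of two;
\item every other loop is contained in a single pair.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w = 3|P|$. Since $w + 2|P'| \geq 2(w+1)$, there is a power of two of the form $wn + s$ with $n \leq s \leq 2|P'|n$. The number $j = \lceil s/(2n) \rceil$ satisfies $1 \leq j \leq |P'|$ and $jn \leq s \leq 2jn$. We can therefore write $s = s_1 + \cdots + s_j$ with integers $s_r \in [n, 2n]$.

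We make a loop of length $s_r$ inside the $r$th pair of $P'$. If $s_r$ is $n$ or $2n$, one of the two lanes will do. Otherwise we switch the two lanes at the sites $0$ and $s_r - n$. One of the resulting loops uses the wide lane at the sites $1, \ldots, s_r - n$ and the narrow lane elsewhere, so it has length $s_r$.

Finally we merge these $j$ loops and the $2|P|$ lanes of $P$ into one loop, of length $wn + s$. We have used at most $2j + (j + 2|P|) \leq 27$ switches.
\end{proof}

\begin{proposition}
\label{prop:Erase}
For every $n \geq 2$ there are wirings $\pi^1, \ldots, \pi^7$ on $\Z_n$, each obtained from the trivial one by at most $27$ switches, such that
\[ D_{\pi^7}^{27n} \circ \cdots \circ D_{\pi^1}^{27n} = 0. \]
\end{proposition}

\begin{proof}
For $\pi^1$, apply Lemma~\ref{lem:Loop} with $P = \{1,2,3\}$ and $P' = \{4, \ldots, 9\}$. After $27n$ steps, the pairs $1$, $2$ and $3$ hold only zeros.

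Suppose that the pairs $1, \ldots, p-1$ hold only zeros, where $4 \leq p \leq 9$. Apply the lemma with $P = \{p\}$ and $P' = \{1,2,3\}$, and run the resulting wiring for $27n$ steps. The loop containing the pair $p$ is erased. Any other loop that meets one of the pairs $1, \ldots, p-1$ is contained in that pair, so it stays zero. Thus the pairs $1, \ldots, p$ now hold only zeros.
\end{proof}

\section{Registers}

A \emph{register} is the CA over the alphabet $M_2(\F_2) \times \F_2^2$ given by
\[ G_0(z,x) = (z, H_z x), \qquad (H_z x)_j = x_{j-1} + z_j x_j + x_{j+1}. \]
It is biclosing, because a solution of $H_z x = 0$ that vanishes at two consecutive cells vanishes everywhere. On a ring of $N$ cells, $H_z$ is a linear operator on the $2N$-dimensional space $V = (\F_2^2)^{\Z_N}$. The goal of this section is the following.

\begin{proposition}
\label{prop:Hit}
There exists $\delta \in (0,1/3)$ with the following property. Let $J \subset \Z_N$ be a union of at most two arcs with $|J| \leq \delta N$, and let $t_0 \geq 0$ and $1 \leq Q \leq 2^{\delta N}$ be integers. For a random $(z,x)$, with probability $1 - O(N^{-1/20})$, every pattern in $(\F_2^2)^J$ is equal to $(H_z^{t_0 + kQ} x)|_J$ for some $k \geq 0$. The implied constant is absolute.
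\end{proposition}

Throughout the section, $N$ is large and $\mu_z \in \F_2[\lambda]$ is the minimal polynomial of $H_z$. We first show that $\mu_z$ is unlikely to have a large divisor whose roots have a small common period.

\subsection{Transfer matrices}

For a $2 \times 2$ matrix $Z$, write
\[ u(Z) = \begin{pmatrix} I & Z \\ 0 & I \end{pmatrix}, \qquad g(Z) = \begin{pmatrix} \lambda I + Z & I \\ I & 0 \end{pmatrix}. \]
For $Z \in M_2(\F_2)$ these lie in $\Gamma$, and $g(Z) = u(Z) g_0$ where $g_0 = g(0)$. Put $M_z = g(z_N) \cdots g(z_1)$.

\begin{lemma}
\label{lem:Mixing}
There exists $c \in (0,1)$ such that for every transitive action of $\Gamma$ on a finite set $\Omega$, all $v \in \Omega$ and $E \subset \Omega$, and all $\ell \geq 3$,
\[ \Pr\big( g(z_\ell) \cdots g(z_1) v \in E \big) \leq \frac{|E|}{|\Omega|} + 16^{-c\ell} |E|^{1/2}. \]
\end{lemma}

\begin{proof}
Let $U_0$ be the finite group $\{u(Z) \mid Z \in M_2(\F_2)\}$, and let $U_k = g_0^k U_0 g_0^{-k}$. We first check that $U_{-1}$, $U_0$ and $U_1$ generate $\Gamma$. The group $U_{-1}$ consists of the transposes of the elements of $U_0$, and $U_1 = u(\lambda I) U_{-1} u(\lambda I)^{-1}$. The groups $U_0$ and $U_{-1}$ contain the matrices $e_{ij}(1)$ with $i$ and $j$ in different blocks, so by taking commutators they generate $\SL_4(\F_2)$. As $u(\lambda I)$ commutes with $U_0$, the groups $U_0$ and $U_1$ generate $u(\lambda I) \SL_4(\F_2) u(\lambda I)^{-1}$. We thus obtain the element
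\[ u(\lambda I) \, e_{12}(1) \, u(\lambda I)^{-1} \cdot e_{12}(1)^{-1} = e_{14}(\lambda). \]
Conjugation by permutation matrices gives every $e_{ij}(\lambda)$. The identity $[e_{ij}(p), e_{jk}(\lambda)] = e_{ik}(\lambda p)$ for distinct $i,j,k$ then gives every elementary matrix. Let $\kappa \in (0,1)$ be given by Theorem~\ref{thm:T} for $U_{-1} \cup U_0 \cup U_1$.

Consider the representation of $\Gamma$ on the complex functions on $\Omega$ with sum zero. It has no nonzero invariant vectors. Let $\Pi_k$ be the orthogonal projection onto the $U_k$-invariant vectors. The average of the operators $g(Z)$ is $\Phi = \Pi_0 g_0$, and
\[ g_0^{-1} \Phi^3 g_0^{-2} = \Pi_{-1} \Pi_0 \Pi_1. \]
Let $f$ be a unit vector, and write $\|\Pi_{-1} \Pi_0 \Pi_1 f\|^2 = 1 - \eta^2$ with $\eta \geq 0$. By Pythagoras' theorem, each of the three successive projections moves the vector by at most $\eta$. So $f$ is within $3\eta$ of a $U_k$-invariant vector for each $k \in \{-1,0,1\}$, and every generator moves $f$ by at most $6\eta$. Hence $\eta \geq \kappa/6$, and $\|\Phi^3\|^2 \leq 1 - \kappa^2/36$.

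Since $\|\Phi\| \leq 1$, there is an absolute $c \in (0,1)$ with $\|\Phi^\ell\| \leq 16^{-c\ell}$ for all $\ell \geq 3$. The claim follows by splitting the indicator functions of $\{v\}$ and $E$ into their constant parts and their parts of sum zero.
\end{proof}

We keep this constant $c$ for the rest of the section. A vector over a commutative ring is \emph{unimodular} if its entries generate the unit ideal.

\begin{lemma}
\label{lem:Fixed}
If a nonconstant polynomial $h$ divides $\mu_z$, then $M_z$ fixes a unimodular vector in $\Lambda^4$, where $\Lambda = \F_2[\lambda]/(h)$.
\end{lemma}

\begin{proof}
Make the dual space $V^*$ an $\F_2[\lambda]$-module by $\lambda \cdot w = w \circ H_z$. Its annihilator is $(\mu_z)$, so the structure theorem for modules over a principal ideal domain gives a surjective homomorphism $V^* \to \Lambda$. Let $\psi_j \in \Lambda^2$ consist of the images of the two coordinate functionals at cell $j$. By the definition of $H_z$, we have $\lambda \psi_j = \psi_{j-1} + z_j \psi_j + \psi_{j+1}$, or equivalently
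\[ \begin{pmatrix} \psi_{j+1} \\ \psi_j \end{pmatrix} = g(z_j) \begin{pmatrix} \psi_j \\ \psi_{j-1} \end{pmatrix}. \]
So $M_z$ fixes the vector $(\psi_1, \psi_0)$. The ideal generated by its entries contains the entries of every $\psi_j$, and by surjectivity it is all of $\Lambda$.
\end{proof}

\subsection{Factors of the minimal polynomial}

\begin{lemma}
\label{lem:Sieve}
If $1 \leq \deg h \leq cN$ and $h$ has at most two distinct irreducible factors, then $\Pr(h \mid \mu_z) \leq 8 \cdot 2^{-\deg h}$.
\end{lemma}

\begin{proof}
Let $\Lambda = \F_2[\lambda]/(h)$, and let $\Omega$ be the set of unimodular vectors in $\Lambda^4$. The group $\Gamma$ acts transitively on $\Omega$. Indeed, the Euclidean algorithm takes any element of $\Omega$ to $(a,0,0,0)$ with $a$ a unit, and two more elementary operations take this to $(a,1,0,0)$ and then to $(0,1,0,0)$.

We have $|\Omega| \leq 16^{cN}$, so by Lemma~\ref{lem:Mixing} the expected number of fixed points of $M_z$ in $\Omega$ is at most $2$. If $h$ divides $\mu_z$, then there is a fixed point by Lemma~\ref{lem:Fixed}, and its multiples by units are distinct fixed points. The ring $\Lambda$ has at least $2^{\deg h}/4$ units, and Markov's inequality finishes the proof.
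\end{proof}

For factors of larger degree, a weaker bound is enough.

\begin{lemma}
\label{lem:Large}
There exists $\beta > 0$ such that for all large $N$ and every irreducible $f$ with $\deg f > cN/2$, we have $\Pr(f \mid \mu_z) \leq 2^{-\beta N}$.
\end{lemma}

\begin{proof}
Let $\ell = \lfloor cN/500 \rfloor$. Write $M_z = X' X$ with $X = g(z_\ell) \cdots g(z_1)$, and condition on $X'$. Let $\alpha$ be a root of $f$, and put $Z = X'(\alpha)^{-1}$. By Lemma~\ref{lem:Fixed}, if $f$ divides $\mu_z$ then
\begin{equation}
\label{eq:Det}
\det(X(\alpha) + Z) = 0.
\end{equation}
Let $\mathcal{X}$ be the set of possible values of $X$ that satisfy \eqref{eq:Det}.

Let $\Psi(X)$ be the vector of all minors of $X$ of sizes $0$, $1$, $2$ and $3$, where the empty minor is $1$. It has $69$ entries, each a polynomial of degree at most $3\ell$. Expanding \eqref{eq:Det} in minors and using $\det X = 1$, we get a linear equation for $\Psi(X(\alpha))$. It is nontrivial, since the coefficients of the minors of size $3$ are the entries of $Z$. So the determinant of any $69$ vectors $\Psi(X)$ with $X \in \mathcal{X}$ vanishes at $\alpha$. This determinant has degree at most $207\ell < \deg f$, and so it is the zero polynomial. Hence there exists $b \in \F_2[\lambda]^{69}$, whose entries have greatest common divisor $1$, such that $b \cdot \Psi(X) = 0$ for all $X \in \mathcal{X}$.

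Now reduce modulo an irreducible polynomial of degree $\lfloor c\ell/4 \rfloor$, with residue field $\F_q$. The group $\Gamma$ maps onto $\SL_4(\F_q)$, as elementary matrices can be lifted. Distinct minors have no monomials in common, so $b \cdot \Psi$ reduces to a nonzero polynomial $P$ of degree at most $3$ in the $16$ matrix entries. Let $E$ be its zero set in $\SL_4(\F_q)$.

To bound $|E|$, single out the entry $x_{44}$, and write $\det{} + 1 = \Delta x_{44} + \Delta'$ and $P = P_1 x_{44} + P_0$, where the four coefficients are polynomials in the other $15$ entries. The polynomial
\[ \Delta P_0 + \Delta' P_1 = \Delta P + (\det{} + 1) P_1 \]
has degree at most $6$, involves only these $15$ entries, and vanishes on $E$. It is nonzero, because $\det{} + 1$ is irreducible of degree $4$ and so divides neither $\Delta$ nor $P$. By the Schwartz--Zippel lemma it has at most $6q^{14}$ zeros. When $\Delta \neq 0$, the $15$ entries determine $x_{44}$, so $E$ has at most $6q^{14}$ points with $\Delta \neq 0$. Since $\Delta$ is an entry of the inverse matrix, it vanishes on a fraction $(q^3-1)/(q^4-1) \leq 1/q$ of $\SL_4(\F_q)$. As $q^{15}/2 \leq |\SL_4(\F_q)| \leq q^{15}$, the set $E$ has density at most $13/q$.

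Apply Lemma~\ref{lem:Mixing} to the action on $\SL_4(\F_q)$ by left multiplication. Since $16^{-c\ell} \leq q^{-16}$, it gives $\Pr(X \in \mathcal{X}) \leq 14/q$. The number $q$ grows exponentially with $N$, and the claim follows.
\end{proof}

Fix $\delta_0 = \min(\beta/3, 1/100)$.

\begin{definition}
The sequence $z$ is \emph{good} if
\[ \deg \gcd\big(\mu_z, \lambda^s(\lambda^e + 1)\big) < N/7 \]
for all integers $s \geq 0$ and $1 \leq e \leq 2^{\delta_0 N}$.
\end{definition}

\begin{lemma}
\label{lem:Good}
A random $z$ is good with probability $1 - O(N^{-1/20})$.
\end{lemma}

\begin{proof}
Call an irreducible polynomial \emph{small} if its degree is at most $N^{0.9}$, \emph{large} if its degree exceeds $cN/2$, and \emph{medium} otherwise. We show that each of the following fails with probability $O(N^{-1/20})$.
\begin{enumerate}
\item The small factors of $\mu_z$, counted with multiplicity, have total degree at most $N^{0.95}$.
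\item Every medium factor $f$ of $\mu_z$ has $\ord(f) \geq 2^{(\deg f)/4}$.
\item If $f$ and $f'$ are medium, possibly equal, and $ff'$ divides $\mu_z$, then $\gcd(\deg f, \deg f') \leq \sqrt N$.
\item Every large factor of $\mu_z$ has order greater than $2^{\delta_0 N}$.
\end{enumerate}

For the first item, let $D$ be the sum of $\deg f$ over all pairs $(f,j)$ such that $f$ is small, $j \geq 1$, $j \deg f \leq cN$ and $f^j \mid \mu_z$. By Lemma~\ref{lem:Sieve}, the expectation of $D$ is at most
\[ \sum_{k \leq N^{0.9}} \frac{2^k}{k} \cdot k \sum_{j \geq 1} 8 \cdot 2^{-jk} \leq 16 N^{0.9}. \]
Hence $D \leq N^{0.95}$ except with probability at most $16 N^{-1/20}$. If a power of a small polynomial divides $\mu_z$ and has degree greater than $cN$, then $D \geq cN - N^{0.9} > N^{0.95}$. So when $D \leq N^{0.95}$, the number $D$ is the total degree in question.

By Lemma~\ref{lem:Sieve}, the second item fails with probability at most $\sum_{k > N^{0.9}} 2^{k/2} \cdot 8 \cdot 2^{-k}$. The third fails with probability at most
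\[ \sum_{r > \sqrt N} \; \sum_{\substack{k, k' \leq N \\ r \mid k, \; r \mid k'}} \frac{8}{k k'} = O\Big( \frac{\log^2 N}{\sqrt N} \Big). \]
By Lemma~\ref{lem:Large}, the fourth fails with probability at most $2^{2\delta_0 N - \beta N}$.

Suppose that all four hold, and let $h = \gcd(\mu_z, \lambda^s(\lambda^e+1))$ with $1 \leq e \leq 2^{\delta_0 N}$. By the fourth item, $h$ has no large factors. By the third, its medium factors $f_1, \ldots, f_r$ are simple. We have $r \leq 2N^{0.1}$, since $\deg \mu_z \leq 2N$. Write $k_i = \deg f_i$ and $o_i = \ord(f_i)$. For $i \neq j$, the number $\gcd(o_i, o_j)$ divides $2^{\gcd(k_i,k_j)} - 1$, so it is at most $2^{\sqrt N}$. Every $o_i$ divides $e$, and therefore
\[ 2^{\delta_0 N} \geq \mathrm{lcm}(o_1, \ldots, o_r) \geq \frac{\prod_i o_i}{\prod_{i<j} \gcd(o_i,o_j)} \geq 2^{(k_1 + \cdots + k_r)/4 - 2N^{0.7}}, \]
where the middle inequality is checked one prime at a time. We conclude that $\deg h \leq N^{0.95} + 4\delta_0 N + 8N^{0.7} < N/7$.
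\end{proof}

\subsection{Patterns on short arcs}

\begin{proof}[Proof of Proposition~\ref{prop:Hit}]
Let $\delta = \delta_0/20$. By Lemma~\ref{lem:Good} we may fix a good $z$, and we write $H = H_z$. Let $W \subset V^*$ be the space of functionals that depend only on the cells in $J$. The number of patterns on $J$ is $|W| \leq 2^{2\delta N}$. We first claim that
\begin{equation}
\label{eq:Distinct}
w H^s \neq w H^{s+e} \quad \text{for all } w \in W \setminus \{0\}, \; s \geq 0, \; 1 \leq e \leq 2^{\delta_0 N}.
\end{equation}

The complement of $J$ contains an arc of length at least $N/3$, so $J$ is contained in an arc of length at most $2N/3$. Let $j$ be the rightmost cell of this arc on which $w$ depends. For $k \leq N/7$, the functional $wH^k$ depends only on the arc extended by $k$ cells at both ends. The extended arc does not wrap around the ring, and the rightmost cell on which $wH^k$ depends is $j+k$. The functionals $wH^k$ with $0 \leq k \leq N/7$ are thus linearly independent, and the annihilator of $w$ in $\F_2[\lambda]$ is generated by a polynomial of degree greater than $N/7$. If \eqref{eq:Distinct} failed, this polynomial would divide both $\mu_z$ and $\lambda^s(\lambda^e+1)$, which is impossible for a good $z$. This proves the claim. In particular, $wH^s \neq 0$ for all $s$.

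Let $L = \lfloor 2^{10\delta N} \rfloor$. For $0 \leq k < L$, put $t_k = t_0 + kQ$ and $\xi_k = (H^{t_k} x)|_J$. Any two of these times differ by at most $2^{\delta_0 N}$. Each $\xi_k$ is a surjective linear function of the random vector $x$, so it is uniformly distributed. Similarly, $\xi_k$ and $\xi_l$ are independent unless $wH^{t_k} = w'H^{t_l}$ for some nonzero $w, w' \in W$. Given $k$, $w$ and $w'$, at most one $l$ satisfies this equation, by \eqref{eq:Distinct}. So for each $k$, there are at most $|W|^2$ values of $l$ for which $\xi_k$ and $\xi_l$ are dependent.

Fix a pattern on $J$. The number of $k$ for which $\xi_k$ equals this pattern has mean $L/|W|$ and variance at most $L|W|$. By Chebyshev's inequality it is zero with probability at most $|W|^3/L$. The probability that some pattern is missed is then at most $|W|^4/L = O(2^{-2\delta N})$.
\end{proof}

\section{The control}

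We now combine registers into a CA that, at some point in its orbit, emits prescribed signals at prescribed sites and is silent everywhere else.

\begin{proposition}
\label{prop:Control}
For all integers $R, T \geq 1$ there exist a biclosing CA $G : B^\Z \to B^\Z$ and maps $s_1, \ldots, s_R : B \to \{0,1\}$ with the following property. Let $a_1, \ldots, a_R \in \Z_n$ and $b_1, \ldots, b_R \in \{0,1\}^{Tn}$. For a random $\omega \in B^{\Z_n}$, with probability $1 - O(n^{-1/20})$, there is a time $t$ such that
\[ s_r\big(G^{t+k}(\omega)_i\big) = \begin{cases} b_r(k) & \text{if } i = a_r, \\ 0 & \text{otherwise} \end{cases} \]
for all $1 \leq r \leq R$, $i \in \Z_n$ and $0 \leq k < Tn$. The implied constant depends only on $R$ and $T$.
\end{proposition}

\begin{proof}
Let $\delta$ be as in Proposition~\ref{prop:Hit}, and fix integers $m \geq 2/\delta$ and $K \geq 12T/\delta$. For each $r$ we take a group of $2m+1$ registers. It consists of $m$ \emph{right registers} evolving by $\sigma G_0$, $m$ \emph{left registers} evolving by $\sigma^{-1} G_0$, and one \emph{central register} evolving by $G_0$. Number all the registers from $1$ to $R' = R(2m+1)$. Run register $j$ at density $K^j$, and let $G$ be the direct product. This CA is biclosing.

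The \emph{value} at site $i$ of a register of density $d$ in state $(z,x)$ is $x_{di}$. We define $s_r$ to be $1$ exactly when all registers in group $r$ have a nonzero value.

Let $n$ be large and write $\tau = Tn$. We first give each register a target pattern, such that the conclusion holds if all targets are met at time $t$. We then show that such a time probably exists.

\medskip
\noindent\emph{The targets.}
Consider group $r$, and translate the ring so that $a_r = 0$. Cover $\{1, \ldots, \lfloor n/2 \rfloor\}$ by nonempty subintervals $I_1, \ldots, I_m$, each with at most $n/m$ elements. For the register under discussion, write $d$ for its density and $N = dn$. Note that $\tau \leq \delta N/12$.

The target of the $p$th right register is defined on
\[ J = [0, 2\tau] \cup [d \min I_p, \; d \max I_p + 2\tau] \subset [0, N-1]. \]
It has a fixed nonzero vector in cell $0$, and zeros in the rest of $J$. We have $|J| \leq N/m + 5\tau \leq \delta N$. One step of $\sigma G_0$ replaces $x_j$ by $x_j + z_{j+1} x_{j+1} + x_{j+2}$. So an arc of zeros keeps its left end and loses at most two cells at its right end, and a cell followed by two zeros keeps its content. It follows that for $\tau$ steps after the target is met, this register has a nonzero value at site $0$ and the value zero at all sites of $I_p$.

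The target of the $p$th left register is the mirror image of this pattern, with its own density in place of $d$. For $\tau$ steps after the target is met, that register has a nonzero value at site $0$ and the value zero at all sites of $-I_p$. Every site other than $0$ lies in some $I_p$ or $-I_p$. So during these steps $s_r$ vanishes away from site $0$, and at site $0$ it is determined by the central register.

The target of the central register is defined on $J = [-\tau, \tau]$, and it depends on the sequence $z$ of that register. For $k < \tau$, the vector $(H_z^k x)_0$ is the sum of $x_k$ and a linear function of $x_{-k}, \ldots, x_{k-1}$. Put zeros in the cells $-\tau, \ldots, -1$ and $\tau$, and choose $x_0, \ldots, x_{\tau-1}$ in turn so that $(H_z^k x)_0 \neq 0$ exactly when $b_r(k) = 1$.

\medskip
\noindent\emph{Meeting all targets at once.}
Let $N_j = K^j n$, and let $(z^j, x^j)$ be the initial state of register $j$. At any time $t$ divisible by $N_{R'}$ the shifts have no net effect, and the register is in the state $(z^j, H_{z^j}^t x^j)$. Put $t_0 = 2N_{R'}$ and $Q_0 = N_{R'}$. As $n$ is large, $Q_0 \leq 2^{\delta N_1}$.

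Suppose that we have found multiples $t_{j-1} \geq t_0$ and $Q_{j-1}$ of $N_{R'}$, depending only on the first $j-1$ registers, such that $1 \leq Q_{j-1} \leq 2^{\delta N_j}$ and these registers meet their targets at all times $t_{j-1} + kQ_{j-1}$ with $k \geq 0$. Register $j$ is independent of them, and the domain of its target is not random. By Proposition~\ref{prop:Hit}, with conditional probability $1 - O(n^{-1/20})$ it meets its target at one of these times. Let $t_j$ be the first such time.

Since $t_j \geq 2N_j$, the vector $H_{z^j}^{t_j} x^j$ lies in the eventual image of $H_{z^j}$. It is therefore periodic under $H_{z^j}$, with some period $P_j \leq 4^{N_j}$. Put $Q_j = Q_{j-1} P_j$. The first $j$ registers meet their targets at all times $t_j + kQ_j$, and
\[ Q_j \leq 2^{3N_j} \leq 2^{\delta N_{j+1}}, \]
so the induction continues. After $R'$ steps we take $t = t_{R'}$.
\end{proof}

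\section{The automaton}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $T = 7 \cdot 27$. Let $\theta_1, \ldots, \theta_R$ be a list of all transpositions of $\mathcal{L}$, repeated $T$ times. Every sequence of at most $T$ transpositions is a subsequence of this list. Take $B$, $G$ and $s_1, \ldots, s_R$ from Proposition~\ref{prop:Control}. A configuration $\omega$ over $B$ defines a wiring by
\[ \pi(\omega)_i = \theta_1^{s_1(\omega_i)} \circ \cdots \circ \theta_R^{s_R(\omega_i)}. \]
Let $A = B \times Y^{27}$ and $C = B \times \{0\}$, and define
\[ F(\omega, y) = \big(G(\omega), D_{\pi(\omega)} y\big). \]
This is a CA, and it maps $C^\Z$ into itself. It is biclosing, by Lemma~\ref{lem:MemoryClosing} and because $G$ is. The alphabet $B$ does not depend on $Y$, so we get $|C| \leq |A|^\epsilon$ by taking $Y$ large.

Given $n \geq 2$, take the wirings $\pi^1, \ldots, \pi^7$ of Proposition~\ref{prop:Erase}. List the switches that produce $\pi^1$ in the order they are made, then those that produce $\pi^2$, and so on. There are at most $T$ of them, so we can assign increasing indices to them in such a way that the switch with index $r$ uses the transposition $\theta_r$. If this switch belongs to $\pi^p$, let $a_r$ be its site, and let $b_r(k) = 1$ exactly when $27n(p-1) \leq k < 27np$. For the unused indices, let $a_r = 0$ and $b_r = 0$.

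By Proposition~\ref{prop:Control}, for all $\omega \in B^{\Z_n}$ except a fraction $O(n^{-1/20})$, there is a time $t$ such that
\[ \pi\big(G^{t+k}(\omega)\big) = \pi^p \quad \text{whenever } 1 \leq p \leq 7 \text{ and } 27n(p-1) \leq k < 27np. \]
By Proposition~\ref{prop:Erase}, the memory is zero at time $t + Tn$, whatever it contained at time $t$. From then on, the orbit of $(\omega, y)$ stays in $C^{\Z_n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Chaos}]
Let $F' = \sigma^k F$, where $k$ exceeds the radius of $F$. This CA is biclosing, so its jointly periodic points are dense. The restriction of $(F')^t(x)$ to $[-r,r]$ depends only on the coordinates of $x$ in $[t-r, \infty)$, which together with surjectivity shows that $F'$ is mixing. Since $C^{\Z_n}$ is shift-invariant, the conclusion of Theorem~\ref{thm:Main} also holds for $F'$, and any $a \in A \setminus C$ will do.
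\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Limits}]
The measures $m_{n,0}$ converge to the uniform measure, and $F^t$ is continuous and preserves that measure. This gives the first claim. The second holds because $C^\Z$ is closed and $m_n(C^\Z) \to 1$.
\end{proof}

\section{Open questions}
\label{sec:Questions}

We do not expect the exceptional set of our automaton to be exponentially small. Heuristically, $\mu_z$ behaves like a random polynomial. For any fixed $\eta > 0$, such a polynomial of degree about $N$ should, with a probability that is only polynomially small, be essentially a product of irreducible factors of one common degree below $\eta N$. The register then has period roughly $2^{\eta N}$ at most, which for small $\eta$ is too short to make its target likely to appear. The memory has no such weakness, so the conjecture of Boyle and Lee would follow from a positive answer to the following.

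\begin{question}
Does Proposition~\ref{prop:Control} hold for some surjective CA $G$ with an exponentially small probability of failure?
\end{question}

The coefficients $z$ of our registers are never erased, so our automata have $\nu_*(F) > 1$. Boyle and Lee ask whether $\nu(F) > 1$ always holds \cite[Question~1.3]{BoLe07}, and we do not know the answer for $\nu_*$ either.

\begin{question}
Does there exist a surjective CA $F$ with at least two symbols and $\nu_*(F) = 1$?
\end{question}

Finally, the construction needs a large alphabet that splits into tracks, some of which are only shifted.

\begin{question}
Does there exist a surjective CA over the binary alphabet, or a positively expansive CA over any alphabet, under which almost every point of period $n$ eventually avoids a fixed word, as $n \to \infty$?
\end{question}

\end{document}
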